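# Ergodicity and Gaussianity are equivalent for polynomial random fields on spheres and symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinucci and Peccati conjectured that a Hermite transform of an isotropic Gaussian field on S² has a consistent empirical power spectrum if and only if its harmonic components are asymptotically Gaussian. We prove this for every order and every spectrum, with an optimal quantitative bound. The equivalence extends to all isotropic fields in a finite sum of Wiener chaoses. On a simply connected compact symmetric space, it holds exactly when the space is irreducible. We also give a necessary and sufficient condition on the power spectrum, and show that the equivalence fails for non-polynomial transforms.

## 1. Introduction

### Previous results

Let $Y=\sum_l Y_l$ be a centered isotropic field on $S^2$, and put $X_l=Y_l/\sqrt{\operatorname{Var}Y_l(x)}$. All integrals are taken against the invariant probability measure, so $\int X_l^2$ is the ratio $\widehat C_l/C_l$ of the empirical to the true power spectrum. The field is *high-frequency ergodic* (HFE) if $\operatorname{Var}\int X_l^2\to0$. It is *high-frequency Gaussian* (HFG) if $X_l(x)\to N(0,1)$ in law.

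Let $T$ be isotropic Gaussian with unit variance, and let $H_q$ be a Hermite polynomial. Marinucci and Peccati [1, Theorem 4] characterized HFG and HFE for $H_q(T)$ by two differently weighted sums of the trispectrum. They conjectured that the two properties are equivalent for all $q$. They also suggested that this might extend to general Gaussian subordination and to homogeneous spaces of compact groups.

Their equivalence theorem [1, Theorem 9] concerns only $q=2$ and spectra $C_l\asymp l^{-\alpha}e^{-\beta l}$. In [2] they gave Clebsch–Gordan conditions for HFG, with explicit sufficient conditions for $q=2,3$. Within one chaos, HFG ⇒ HFE follows readily from a later covariance formula of Nourdin and Rosiński [3]. To my knowledge, the converse has remained open, even for $q=2$ with a general spectrum.

### Setting

Let $M=G/K$ be a simply connected compact Riemannian symmetric space, for example $S^n$ with $n\ge2$. Here $G$ is the identity component of the isometry group and is semisimple. The stabilizer $K$ of a point $o$ is connected.

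Let $W$ be an isonormal Gaussian process over a real separable Hilbert space $\mathfrak H$ carrying a continuous orthogonal representation $U$ of $G$. Write $J_q=I_q/\sqrt{q!}$ for the normalized multiple Wiener–Itô integral. A *polynomial field of degree at most $Q$* is a field
$$X(x)=\sum_{q=1}^QJ_q(f_q(x)),\qquad f_q(x)\in\mathfrak H^{\odot q},\qquad f_q(gx)=U_g^{\otimes q}f_q(x).$$
It is a *wave* if $EX(x)^2=1$ and $-\Delta f_q=\lambda f_q$ for all $q$, with a common $\lambda$. It is *pure of order $q$* if only $f_q$ is nonzero.

The normalized harmonic components of a polynomial field are waves. This includes the components of $\varphi(T)$ for any polynomial $\varphi$, after centering.

A sequence of waves $X_n$ of bounded degree, with $\lambda_n\to\infty$, is called HFG if $X_n(o)\to N(0,1)$ in law, and HFE if $\operatorname{Var}\int X_n^2\to0$.

### New results

For a wave on $S^2$ of frequency $l$, that is, with $\lambda=l(l+1)$, put
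$$\kappa(X)=EX(o)^4-3,\qquad \varepsilon(X)=\operatorname{Var}\int X^2-\frac2{2l+1}.$$
Up to normalization, these are the two trispectrum sums of [1, Theorem 4].

**Theorem 1.** Let $M=S^2$.

(a) A sequence of waves of bounded degree is HFE if and only if it is HFG. In particular, the conjecture of [1] for Hermite transforms is true.

(b) Every pure wave of order $q\ge2$ satisfies
$$c_q\,\varepsilon(X)\le\kappa(X)\le C_q\sqrt{\varepsilon(X)},$$
where the positive constants depend only on $q$.

(c) The square root is optimal. For each $q\ge2$ there is a Gaussian field $T$ such that the components of $H_q(T)$ satisfy $\varepsilon(X_l)\asymp l^{-1}$ and $\kappa(X_l)\asymp l^{-1/2}$ along the multiples of $q$.

By the fourth moment bound [4, Theorem 5.2.6], part (b) gives $d_{TV}(X(o),N(0,1))\le C_q\,\varepsilon(X)^{1/4}$.

**Theorem 2.** On every $M$, HFG implies HFE. If $M$ is irreducible, HFE implies HFG. If $M$ is reducible, there is a sequence of pure waves of order 2 that is HFE but not HFG.

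Now let $T$ be a unit-variance isotropic Gaussian field on $S^2$ with covariance $R(x\cdot y)$. In terms of the Legendre polynomials $P_l$, write
$$R^q=\sum_l\Gamma^{(q)}_lP_l,\qquad \Gamma_l=\Gamma_l^{(1)}=\frac{2l+1}{4\pi}C_l,\qquad P_aP_b=\sum_lg(a,b;l)P_l .$$
When $\Gamma_l^{(q)}>0$ and $1\le r<q$, define a probability distribution in $a$ by
$$\pi_{l,r}(a)=\frac{\Gamma_a^{(r)}}{\Gamma_l^{(q)}}\sum_b\Gamma_b^{(q-r)}g(a,b;l).$$
These are the marginals of the random walk bridges considered in [2].

**Theorem 3.** Let $q\ge2$.

(a) Along any sequence $l\to\infty$ with $\Gamma_l^{(q)}>0$, the field $H_q(T)$ is HFG (equivalently, HFE) if and only if $\pi_{l,r}(a)\to0$ for every fixed $a$ and $r$.

(b) Suppose $C_l>0$ for all large $l$, and let $\varphi$ be any polynomial of degree $q$. Then $\varphi(T)$ is HFG (equivalently, HFE) if and only if
$$\Gamma^{(q-1)}_{l+j}\big/\Gamma^{(q)}_l\longrightarrow0\qquad\text{for every fixed }j\in\mathbb Z.\tag{1}$$

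(c) Suppose $C_l\asymp l^{-\alpha}e^{-\beta l}$ for large $l$, where either $\beta>0$, or $\beta=0$ and $\alpha>2$. Then (1) holds if and only if $\beta>0$ and $\alpha\le3/2$.

Part (c) extends and also corrects [1, Theorem 9], which asserts both properties for $q=2$, $\beta>0$ and every real $\alpha$. When $\alpha>3/2$ one has $\Gamma_l^{(2)}\asymp\Gamma_l$. Products of a fixed low frequency with frequencies near $l$ then carry a nonvanishing share of the variance.

Finally, some restriction on $\varphi$ is necessary.

**Proposition 4.** There are an isotropic Gaussian field $T$ on $S^2$ and a function $\varphi$ such that $\varphi(T)$ has all moments, satisfies $\widehat C_l=C_l>0$ almost surely for every $l\ge1$, and is not HFG.

Section 2 shows that HFG means that certain positive operators $\rho(x)$ are small, and HFE means that their averages over $x$ are small. Sections 3 and 5 prove that small averages force the operators themselves to be small.

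## 2. Reduction to operators

An *operator wave* is a $G$-equivariant family of Hilbert–Schmidt operators $F(x):\mathcal H_2\to\mathcal H_1$ between unitary representations of $G$, with $\|F(x)\|_{HS}\le1$ and $-\Delta F=\lambda F$. Put
$$\rho=FF^*,\qquad\rho'=F^*F,\qquad\bar\rho=\int\rho(x)\,dx,\qquad\bar\rho'=\int\rho'(x)\,dx .$$
These are positive operators of trace at most 1. Each therefore satisfies $\|\cdot\|_{op}\le\|\cdot\|_{HS}\le\|\cdot\|_{op}^{1/2}$. The two averages commute with $G$.

Given a wave $X$ and $1\le r\le q$, view $f_q(x)$ as an operator $\mathfrak H^{\otimes(q-r)}\to\mathfrak H^{\otimes r}$. After complexification this is an operator wave, whose $\rho$ we denote by $\rho_{q,r}$. For $r<q$, its $\rho'$ is $\rho_{q,q-r}$. The usual contractions satisfy
$$\|f_q(x)\otimes_rf_{q'}(y)\|^2=\operatorname{Tr}\big(\rho_{q,r}(x)\rho_{q',r}(y)\big).\tag{2}$$

For $f,f'\in\mathfrak H^{\odot q}$, the product formula gives (see [3])
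$$\operatorname{Cov}(J_q(f)^2,J_q(f')^2)-2\langle f,f'\rangle^2=\sum_{r=1}^{q-1}\binom qr^2\Big[\|f\otimes_rf'\|^2+\binom{2q-2r}{q-r}\|f\tilde\otimes_rf'\|^2\Big].$$
Symmetrization does not increase norms. For a pure wave on $S^2$, we have $\langle f_q(x),f_q(y)\rangle=P_l(x\cdot y)$, whose square has integral $1/(2l+1)$. Apply the formula to $f_q(x)$ and $f_q(y)$, first with $x=y=o$ and then integrated over $x,y$. By (2),
$$\kappa(X)\asymp_q\sum_{r=1}^{q-1}\|\rho_{q,r}(o)\|_{HS}^2,\qquad\varepsilon(X)\asymp_q\sum_{r=1}^{q-1}\|\bar\rho_{q,r}\|_{HS}^2.\tag{3}$$

For sums of chaoses, different orders can cancel in fourth moments, so we use higher moments. The next lemma is a form of the easy half of Latała's moment estimates [5]. Let $\gamma_p=\|N(0,1)\|_{L^p}$, which tends to infinity with $p$.

**Lemma 5.** Let $\mathcal K$ be a finite-dimensional Euclidean space, and let $Z=\sum_{q\le Q}J_q(f_q)$ with $f_q\in\mathfrak H^{\odot q}\otimes\mathcal K$. For $p\ge2$, $1\le r\le q$ and a unit vector $u\in\mathfrak H^{\otimes r}$,
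$$\gamma_p\|f_q\otimes_ru\|\le C_Q\|Z\|_{L^p(\mathcal K)}.$$
If $\mathcal K=\mathbb R$ and $r<q$, then $\gamma_p$ can be replaced by $\gamma_p^2$.

*Proof.* Mehler's formula gives $\|\sum_q t^qJ_q(f_q)\|_{L^p}\le\|Z\|_{L^p}$ for $t\in[0,1]$. Lagrange interpolation in $t$ then gives $\|J_q(f_q)\|_{L^p}\le C_Q\|Z\|_{L^p}$.

Let $W_1,\dots,W_q$ be independent copies of $W$. Evaluate $I_q(f_q)$ at $q^{-1/2}\sum_i\epsilon_iW_i$, multiply by $\epsilon_1\cdots\epsilon_q$, and average over all signs $\epsilon_i$. The result is $q!\,q^{-q/2}$ times the multilinear form $f_q(W_1,\dots,W_q)$. Hence
$$\|f_q(W_1,\dots,W_q)\|_{L^p}\le C_Q\|Z\|_{L^p}.$$

A scalar multilinear form $h(W_1,\dots,W_r)$ is Gaussian given $W_2,\dots,W_r$. Its $L^p$ norm is therefore at least $\gamma_p\|h\|$.

Now condition on $W_{r+1},\dots,W_q$. This turns $f_q$ into an operator $B:\mathfrak H^{\otimes r}\to\mathcal K$. Pairing with a unit vector parallel to $Bu$ shows that the conditional $L^p$ norm of $f_q(W_1,\dots,W_q)$ is at least $\gamma_p\|Bu\|$. Finally, $Bu=(f_q\otimes_ru)(W_{r+1},\dots,W_q)$. Its $L^p$ norm is at least its $L^2$ norm $\|f_q\otimes_ru\|$. In the scalar case with $r<q$, it is at least $\gamma_p\|f_q\otimes_ru\|$. ∎

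**Proposition 6.** A sequence of waves of degree at most $Q$ is

(a) HFG if and only if $\|\rho_{q,r}(o)\|_{HS}\to0$ for all $1\le r<q\le Q$;

(b) HFE if and only if $\|\bar\rho_{q,r}\|_{HS}\to0$ for all $1\le r\le q\le Q$.

Part (a) is a general fact about Gaussian polynomials; see [6] for related criteria.

*Proof.* (a) By (2), the condition says that all nontrivial self-contractions tend to zero. Along any subsequence on which the norms $\|f_q(o)\|$ converge, the Nualart–Peccati and Peccati–Tudor theorems [4, Theorems 5.2.7 and 6.2.3] show that the chaos components converge jointly to independent Gaussians. This gives HFG.

Conversely, HFG and hypercontractivity give $\|X_n(o)\|_{L^p}\to\gamma_p$. The scalar case of Lemma 5 yields $\limsup_n\|\rho_{q,r}(o)\|_{op}^{1/2}\le C_Q/\gamma_p$. Let $p\to\infty$.

(b) By the diagram formula, $\operatorname{Cov}(X(x)^2,X(y)^2)$ is a sum of boundedly many complete contractions of four kernels. In each of them, some kernel $f_q(x)$ shares $r\ge1$ indices with some kernel $f_{q'}(y)$. Contract these two kernels first. Since all kernels have norm at most 1, Cauchy–Schwarz bounds the term by $\|f_q(x)\otimes_rf_{q'}(y)\|$. By (2) and Jensen's inequality,
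$$\operatorname{Var}\int X^2\le C_Q\max_{q,q',r}\operatorname{Tr}(\bar\rho_{q,r}\bar\rho_{q',r})^{1/2}\le C_Q\max_{q,r}\|\bar\rho_{q,r}\|_{HS}.$$

Conversely, $\int X_n^2$ lies in the chaoses of order at most $2Q$, so under HFE it tends to 1 in every $L^p$. Apply Lemma 5 with $\mathcal K$ the eigenspace in $L^2(M)$. In that case $\|f_q\otimes_ru\|^2=\langle\bar\rho_{q,r}u,u\rangle$. Hence $\limsup_n\|\bar\rho_{q,r}\|_{op}^{1/2}\le C_Q/\gamma_p$. Let $p\to\infty$. ∎

**HFG implies HFE on every $M$.** For $r<q$, convexity gives $\|\bar\rho_{q,r}\|_{HS}\le\|\rho_{q,r}(o)\|_{HS}\to0$. The invariant operator $\bar\rho_{q,q}$ has trace at most 1 and is supported on irreducible representations with Casimir eigenvalue $\lambda_n$. Their dimensions tend to infinity, because $G$ is semisimple. Thus $\|\bar\rho_{q,q}\|_{op}\to0$, and Proposition 6 applies. ∎

## 3. The key inequality on the sphere

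Let $V_l$ be the irreducible representation of $SO(3)$ of dimension $2l+1$, and put $A_k=4^{-k}\binom{2k}k\asymp(k+1)^{-1/2}$. The classical Adams–Neumann formula states that, for integers $i,j,k\ge0$ and $l=i+j$,
$$g(i+k,j+k;l)=\frac{2l+1}{2l+2k+1}\,\frac{A_iA_jA_k}{A_{l+k}}.\tag{4}$$
All other values of $g$ are zero.

**Lemma 7.** Every operator wave on $S^2$ satisfies, with an absolute constant $C$,
$$\|\rho(o)\|_{HS}^2\le C\big(\|\bar\rho\|_{HS}+\|\bar\rho'\|_{HS}\big).$$

*Proof.* Let $l$ be the frequency and $d=2l+1$.

*Step 1.* We prove
$$\|\rho(o)\|_{HS}^2\le C\sqrt d\,\|\bar\rho\|_{HS}\|\bar\rho'\|_{HS}.\tag{5}$$
Take a real orthonormal basis $e_1,\dots,e_d$ of the spherical harmonics of degree $l$, and put $z(x)=d^{-1/2}(e_i(x))_i$. Then $z(x)\cdot z(y)=P_l(x\cdot y)$. Write $F(x)=\sum_iz_i(x)F_i$, and define on $d\times d$ matrices
$$\Phi(B)=\sum_{i,j}B_{ij}F_iF_j^*.$$
This map is equivariant and preserves positivity. Moreover,
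$$\rho(x)=\Phi(z(x)z(x)^{\mathsf T}),\qquad\bar\rho=\Phi(I)/d,\qquad\bar\rho'=d^{-1}\sum_iF_i^*F_i.$$

The matrix space decomposes as $\bigoplus_{L=0}^{2l}V_L$. By Schur's lemma, $\Phi^*\Phi$ acts on $V_L$ by a scalar $t_L\ge0$. Evaluating at $I$ and taking the trace give, respectively,
$$t_0=d\|\bar\rho\|_{HS}^2,\qquad\Sigma:=\sum_L(2L+1)t_L=\sum_{i,j}\|F_iF_j^*\|_{HS}^2=d^2\|\bar\rho'\|_{HS}^2.$$

We also have $t_L\le t_0$. Indeed, $V_L$ is closed under adjoints, so it contains a Hermitian $B$ of operator norm 1. Applying the positivity-preserving map $\Phi^*\Phi$ to $-I\le B\le I$ gives $-t_0I\le t_LB\le t_0I$.

The Gram kernel of $z(x)z(x)^{\mathsf T}$ is $P_l^2$. Its $V_L$-component therefore has squared norm $w_L=g(l,l;L)$, and
$$\|\rho(o)\|_{HS}^2=\sum_Lw_Lt_L .$$
By (4), $w_L=0$ for odd $L$, and
$$w_{2j}=\frac{4j+1}{2l+2j+1}\frac{A_j^2A_{l-j}}{A_{l+j}},\qquad\text{so that}\qquad w_L\le\frac C{\sqrt{d(d-L)}}.$$

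For $L\le l$ we have $w_L\le C/d$, and
$$\Big(\sum_Lt_L\Big)^2=\sum_Lt_L\Big(t_L+2\sum_{L'<L}t_{L'}\Big)\le t_0\Sigma.$$
For $L>l$, put $k=d-L$. Then
$$\Big(\sum_{k=1}^l\frac{t_{d-k}}{\sqrt k}\Big)^2\le2\sum_{k=1}^l\frac{t_{d-k}}{\sqrt k}\sum_{j=1}^k\frac{t_0}{\sqrt j}\le4t_0\sum_{L>l}t_L\le\frac{4t_0\Sigma}d.$$
Together these give $\sum_L w_Lt_L\le Cd^{-1}\sqrt{t_0\Sigma}$, which is (5).

*Step 2.* We remove the factor $\sqrt d$. An invariant positive operator of trace at most 1 that is supported on copies of $V_b$ with $b\ge l/2$ has eigenvalues at most $1/(l+1)$. Its Hilbert–Schmidt norm is thus at most $\sqrt{2/d}$.

Let $P$ project $\mathcal H_2$ onto all copies of $V_b$ with $b\ge l/2$. Both $FP$ and $F(1-P)$ are operator waves.

For $FP$, the second averaged operator has Hilbert–Schmidt norm at most $\sqrt{2/d}$, and the first is dominated by $\bar\rho$. In terms of the Schatten 4-norm, (5) gives $\|F(o)P\|_{S_4}^4\le C\|\bar\rho\|_{HS}$.

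The inclusion $V_l\subset V_a\otimes V_b$ requires $a+b\ge l$. So the range of $F(1-P)$ lies in copies of $V_a$ with $a>l/2$. The same argument, with the two sides exchanged, gives $\|F(o)(1-P)\|_{S_4}^4\le C\|\bar\rho'\|_{HS}$.

Since $\|\rho(o)\|_{HS}^2=\|F(o)\|_{S_4}^4$, the triangle inequality finishes the proof. ∎

**Proof of Theorem 1(a) and (b).** For $r<q$, convexity and Lemma 7 give
$$\|\bar\rho_{q,r}\|_{HS}^2\le\|\rho_{q,r}(o)\|_{HS}^2\le C\big(\|\bar\rho_{q,r}\|_{HS}+\|\bar\rho_{q,q-r}\|_{HS}\big).$$
Part (a) follows from Proposition 6, and part (b) from (3). ∎

## 4. Subordinated fields

Write $T(x)=W(h_x)$, so that $H_q(T(x))=I_q(h_x^{\otimes q})$.

**Proof of Theorem 3(a).** The closed span of the vectors $h_x^{\otimes r}$ maps injectively and equivariantly into $L^2(S^2)$ by $u\mapsto\langle u,h_\cdot^{\otimes r}\rangle$. It therefore contains each $V_a$ at most once. Let $\Pi_a$ be the projection onto that copy.

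The family $(\Pi_ah_x^{\otimes r})\otimes h_x^{\otimes(q-r)}$ has Gram kernel $\Gamma_a^{(r)}P_aR^{q-r}$. Its component of degree $l$ thus has squared norm $\Gamma^{(q)}_l\pi_{l,r}(a)$. For the normalized component $X_l$ of $H_q(T)$, it follows that $\operatorname{Tr}(\Pi_a\bar\rho_{q,r})=\pi_{l,r}(a)$. By Schur's lemma and (3),
$$\varepsilon(X_l)\asymp_q\sum_{r=1}^{q-1}\sum_{a\ge0}\frac{\pi_{l,r}(a)^2}{2a+1}.\tag{6}$$
For each $r$, the terms with $a>N$ contribute at most $1/(2N+1)$. So (6) tends to zero exactly when every $\pi_{l,r}(a)$ does. ∎

**Proof of Theorem 3(b).** Fix $a$. By (4), $g(a,l+j;l)$ has a positive limit as $l\to\infty$ if $|j|\le a$ and $j\equiv a\pmod2$. It vanishes otherwise. Given $j$, we can choose such an $a$ with $\Gamma_a>0$. Hence
$$\Gamma_l^{(k+1)}\ge c_j\Gamma_{l+j}^{(k)}\qquad\text{for }k\ge1\text{ and large }l.\tag{7}$$
For large $l$ we also have
$$\pi_{l,r}(a)\asymp_a\Gamma_a^{(r)}\sum_{|j|\le a,\ j\equiv a\,(2)}\Gamma^{(q-r)}_{l+j}\big/\Gamma_l^{(q)}.$$
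Taking $r=1$ shows that the condition in (a) implies (1). Conversely, (7) gives $\Gamma^{(q-r)}_l\le C\Gamma_l^{(q-1)}$ for large $l$, so (1) implies the condition in (a). This proves (b) for $\varphi=H_q$.

Now let $\varphi=\sum_{k\le q}b_kH_k$ with $b_q\ne0$. The $k$th chaos contributes $b_k^2\,k!\,\Gamma_l^{(k)}$ to the variance at frequency $l$. By (7), the share of the top chaos is bounded below. So if $\varphi(T)$ is HFG, Proposition 6(a) shows that $H_q(T)$ is HFG, and (1) holds. Conversely, under (1) the share of the lower chaoses tends to zero and $H_q(T)$ is HFG. Hence $\varphi(T)$ is HFG. ∎

**Proof of Theorem 3(c).** First let $\beta=0$. We have
$$\frac{\Gamma_l^{(q)}}{2l+1}=\sum_{a,b}\Gamma_a\Gamma_b^{(q-1)}\int P_aP_bP_l,\qquad\sum_b(2b+1)\int P_aP_bP_l=1.$$
The integrals are nonnegative and vanish unless $\max(a,b)\ge l/2$. Therefore
$$\frac{\Gamma_l^{(q)}}{2l+1}\le\sup_{a\ge l/2}\frac{\Gamma_a}{2a+1}+\sup_{b\ge l/2}\frac{\Gamma_b^{(q-1)}}{2b+1}.$$
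By induction and (7), $\Gamma^{(q)}_l\asymp l^{1-\alpha}$ for every $q$. So (1) fails.

Now let $\beta>0$. Put $\sigma=\alpha-\frac12$ and $u_l^{(q)}=e^{\beta l}A_l\Gamma_l^{(q)}$, so that $u_l^{(1)}\asymp l^{-\sigma}$ for large $l$. Formula (4) gives
$$u_l^{(q)}=\sum_{k\ge0}e^{-2\beta k}\sum_{i+j=l}\theta_{ijk}\,u^{(1)}_{i+k}u^{(q-1)}_{j+k},\qquad\theta_{ijk}=\frac{2l+1}{2l+2k+1}\frac{A_iA_jA_lA_k}{A_{i+k}A_{j+k}A_{l+k}}.\tag{8}$$
Here $A_k/(2k+1)\le\theta_{ijk}\le C(k+1)$.

Let $v^{(q)}$ be the $q$-fold ordinary convolution of the sequence $((l+1)^{-\sigma})_{l\ge0}$. Splitting each convolution sum at $l/2$ gives, by induction,
$$v_l^{(q)}\asymp\begin{cases}(l+1)^{q(1-\sigma)-1},&\sigma<1,\\(l+1)^{-1}\log^{q-1}(l+2),&\sigma=1,\\(l+1)^{-\sigma},&\sigma>1.\end{cases}$$
In particular, shifting $l$ by $k$ changes $v_l^{(q)}$ by a factor at most $C(k+1)^C$.

We claim that $u_l^{(q)}\le Cv_l^{(q)}$ for all $l$, and $u_l^{(q)}\ge cv_l^{(q)}$ for large $l$. Both bounds follow from (8) by induction on $q$. For the upper bound, $e^{-2\beta k}$ absorbs the powers of $k+1$. For the lower bound, keep a single fixed $k$, large enough that the inductive lower bounds hold at all indices at least $k$.

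The ratio in (1) is therefore comparable to $v_l^{(q-1)}/v_l^{(q)}$. This tends to zero exactly when $\sigma\le1$, that is, when $\alpha\le3/2$. ∎

**Proof of Theorem 1(c).** First let $T$ have the single frequency $a\ge1$, and take $l=qa$. Then $\pi_{l,r}$ is the point mass at $ra$, so (6) gives $\varepsilon\asymp1/a$.

The kernel $f_q(o)$ is the weight-zero vector of the top component $V_l\subset V_a^{\otimes q}$. Realize $V_a$ as the symmetric tensors in $(\mathbb C^2)^{\otimes2a}$. Up to a phase, $f_q(o)$ is then the normalized sum of all binary words of length $2l$ with $l$ ones. The eigenvalues of $\rho_{q,1}(o)$ are therefore
$$p_j=\binom{2a}j\binom{2l-2a}{l-j}\Big/\binom{2l}l,\qquad0\le j\le2a.$$
This hypergeometric law has variance at most $a/2$. By Chebyshev's inequality, half of its mass lies on $O(\sqrt a)$ points, so $\sum_jp_j^2\ge ca^{-1/2}$. By (3) and part (b), $\kappa\asymp a^{-1/2}$.

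To obtain a single field, take $h_x=\sum_j\sqrt{\Gamma_j}\,h_{j,x}$, where $h_{j,x}$ is the unit kernel of frequency $j$. The degree-$qa$ component of $h_x^{\otimes q}$ is $\Gamma_a^{q/2}$ times that of $h_{a,x}^{\otimes q}$, plus a remainder of norm at most $(q\sum_{j>a}\Gamma_j)^{1/2}$. Choose $\Gamma_1,\Gamma_2,\dots>0$ decreasing so fast that their sum is less than 1 and the two normalized kernels differ by at most $1/a$. Put $\Gamma_0=1-\sum_{j\ge1}\Gamma_j$.

All the operators in (3) then change by $O(1/a)$ in Hilbert–Schmidt norm. Both estimates therefore persist for large $a$. ∎

**Proof of Proposition 4.** We realize a randomly rotated zonal field, of the kind in [1, Section 4], as a subordinated field. Let $T(x)=Z\cdot x$ with $Z$ standard Gaussian in $\mathbb R^3$, and let
$$\varphi(t)=\log|t|+\operatorname{sgn}t-E\log|N(0,1)|.$$
Then $\varphi(T(x))$ has all moments. With $\xi=Z/|Z|$, we have $\varphi(T(x))=\log|Z|+\varphi(\xi\cdot x)$. For $l\ge1$, the $l$th component is thus $b_lP_l(\xi\cdot x)$ with $b_l$ deterministic. Hence $\widehat C_l=C_l$.

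For odd $l$, $b_l\neq0$ because $\int_0^1P_l(t)\,dt=P_l'(0)/(l(l+1))\ne0$. For even $l\ge2$, use the classical formula
$$\int_0^1t^sP_l(t)\,dt=\frac{s(s-2)\cdots(s-l+2)}{(s+1)(s+3)\cdots(s+l+1)}.$$
It has a simple zero at $s=0$, so $\int_0^1P_l(t)\log t\,dt\ne0$ and again $b_l\ne0$.

Finally, $X_l(o)=\pm\sqrt{2l+1}\,P_l(\cos\Theta)$, where $\Theta$ has density $\frac12\sin\theta$. By Laplace's asymptotic formula for $P_l$ and the Riemann–Lebesgue lemma, this converges in law to $2\cos\Psi/\sqrt{\pi\sin\Theta}$, where $\Psi$ is a uniform angle independent of $\Theta$. The limit has infinite fourth moment, so it is not Gaussian. ∎

## 5. Symmetric spaces

Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, orthogonally for an invariant inner product that induces the metric of $M$. The Casimir operator $\Omega\ge0$ acts on functions on $M$ as $-\Delta$. For an operator wave, $F(o)$ is therefore a $K$-fixed eigenvector of $\Omega$. If $M$ is irreducible, then $K$ acts irreducibly on $\mathfrak p$, $\dim\mathfrak p\ge2$, and $[\mathfrak p,\mathfrak p]=\mathfrak k$.

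We use two standard facts.

**(M1)** Let $\mathcal L$ be a linear functional on $\mathbb R[z_1,\dots,z_m]$ that is nonnegative on squares, with $\mathcal L(1)=1$ and $\mathcal L(z_j^{2k})\le C^k(2k)!$. Then $\mathcal L$ is integration against a unique probability measure $\nu$. This follows from Nussbaum's theorem [7]. The bounds give $\nu$ an exponential moment.

**(M2)** If in addition $|\mathcal L(\partial_jp)|\le C\mathcal L(p^2)^{1/2}$ for all $p$ and $j$, then $\nu$ is absolutely continuous. Indeed, $\mathcal L(\partial_jp)=\int p\,h_j\,d\nu$ for some $h_j\in L^2(\nu)$. The Fourier transforms of $\nu$ and $h_j\nu$ are real analytic, and comparing Taylor coefficients gives $\partial_j\nu=-h_j\nu$. A finite measure whose first derivatives are finite measures is absolutely continuous (Malliavin's lemma).

**Lemma 8.** Let $M$ be irreducible and let $N,\delta>0$. There is $R_0$ with the following property. Let $V,V'$ be irreducible representations of $G$ with Casimir eigenvalues greater than $R_0$, and let $e\in V\otimes V'$ be a unit $K$-fixed eigenvector of $\Omega$. Then
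$$\|(P_\tau\otimes1)e\|^2\le\delta$$
for every irreducible representation $\tau$ of $K$ with $\dim\tau\le N$. Here $P_\tau$ is the $\tau$-isotypic projection.

*Proof.* Suppose there is a sequence of counterexamples in which both Casimir eigenvalues tend to infinity. We omit the sequence index.

Put $e_\tau=(P_\tau\otimes1)e$, and let $E$ be the span of its $K\times K$-orbit. Since $e_\tau$ is $K$-fixed, $E$ is isotypic of type $\tau\boxtimes\bar\tau$. It is cyclic, so $\dim E\le N^4$. Consider the $K\times K$-invariant state
$$\langle B\rangle=\operatorname{Tr}(P_EB)/\dim E.$$
The spectral distribution of $\Omega$ in this state has an atom of mass at least $\|P_Ee\|^2/\dim E\ge\delta/N^4$. We show that, after affine rescaling and along a subsequence, these distributions converge weakly to a probability measure without atoms. This will be a contradiction.

*Step 1: estimates.* For $\xi\in\mathfrak g$, let $X_\xi$ and $Y_\xi$ be $\mathrm i$ times the action of $\xi$ on the first and second factor, respectively. They are self-adjoint, and $[X_\xi,X_\eta]=\mathrm iX_{[\xi,\eta]}$. For an orthonormal basis $(\xi_i)$ of $\mathfrak p$, write $X_i=X_{\xi_i}$ and $|X|^2=\sum_iX_i^2$, and likewise for $Y$.

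Let $E_k$ be the span of the images of $E$ under words of length at most $k$ in the $X_\xi$ and $Y_\xi$. It is $K\times K$-invariant.

The center of $\mathfrak k$ acts on $\tau$ by scalars. The semisimple part of $\mathfrak k$ has only finitely many representations of dimension at most $N$. So there is a central $\mu\in\mathfrak k$ such that, for unit $\zeta\in\mathfrak k$,
$$X_\zeta=(\mu,\zeta)+O(k+1),\qquad Y_\zeta=-(\mu,\zeta)+O(k+1)\qquad\text{on }E_k.\tag{9}$$
For $k>0$, this holds because $E_k$ is a $K\times K$-quotient of $\bigoplus_{j\le k}(\mathfrak g\oplus\mathfrak g)_{\mathbb C}^{\otimes j}\otimes E$, and each tensor factor shifts eigenvalues by a bounded amount.

The operator $|X|^2$ is the difference of the Casimir operators of $G$ and $K$ on the first factor. It is therefore a scalar $s^2$ on $E$. Likewise $|Y|^2=t^2$ on $E$. By (9), on $E_k$ we have
$$\begin{gathered}|X|^2-s^2,\ \ |Y|^2-t^2=O\big((k+1)|\mu|+(k+1)^2\big),\\ \Omega=|X+Y|^2+O((k+1)^2).\end{gathered}\tag{10}$$

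For central $\zeta$ we have $(\mu,\zeta)=\langle X_\zeta\rangle$. Since $\mathfrak k=[\mathfrak p,\mathfrak p]$ and $|\langle[X_i,X_j]\rangle|\le2s^2$, it follows that $|\mu|\le Cs^2$. The Casimir eigenvalue of $V$ is $s^2+|\mu|^2+O(1)$, so $s\to\infty$. In the same way, $|\mu|\le Ct^2$ and $t\to\infty$. The two factors now play symmetric roles, so we may assume $s\le t$.

*Step 2: rescaling.* Put
$$x_i=X_i/s,\qquad y_i=Y_i/t,\qquad\Lambda=\frac{\Omega-s^2-t^2}{2st}.$$
By (10), the norms of $x_i$ and $y_i$ on $E_k$ have upper limit at most $C\sqrt{k+1}$, and the norm of $\Lambda$ on $E_k$ has upper limit at most $C(k+1)$. These operators map $E_k$ into $E_{k+2}$. Their $2k$th moments therefore have upper limit at most $C^k(2k)!$.

Pass to a subsequence along which the expectations of all words in $x,y,\Lambda$ converge, $s/t\to c\in[0,1]$, and $\mu/s^2\to\mu_\infty$. By (M1) and the method of moments, the distribution of $\Lambda$ converges weakly to a probability measure $\nu$ determined by its moments.

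Write $B\approx B'$ if $B-B'\to0$ in norm on each fixed $E_k$. By the bounds above, such relations may be substituted inside words. With $\omega_{ij}=(\mu_\infty,[\xi_i,\xi_j])$, (9) gives
$$[x_i,x_j]\approx\mathrm i\omega_{ij},\qquad[y_i,y_j]\approx-\mathrm ic^2\omega_{ij},\qquad[x_i,y_j]=0.$$
The form $\omega$ is $K$-invariant. If $\mu_\infty\ne0$, then $\omega\ne0$, so $\omega$ is invertible by irreducibility.

*Step 3: $\nu$ has no atoms.* There are three cases.

**Case $\mu_\infty=0$.** All the $x_i,y_j$ commute in the limit. By (10), $|x|^2\approx|y|^2\approx1$ and $\Lambda\approx x\cdot y$. By (M1), $\nu$ is the law of $\xi\cdot\eta$ under a $K\times K$-invariant measure on pairs of unit vectors of $\mathfrak p$.

For any such pair, the function $\kappa\mapsto(\operatorname{Ad}_\kappa\xi)\cdot\eta$ is real analytic on the connected group $K$. By irreducibility it has mean zero and is not identically zero. Its level sets are therefore Haar-null, and $\nu$ has no atoms.

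**Case $\mu_\infty\ne0$ and $c>0$.** Put $z=cx+y$. Then
$$[z_i,z_j]\approx0,\qquad\Lambda\approx\frac{|z|^2-c^2-1}{2c},\qquad[x_i,z_j]\approx\mathrm ic\,\omega_{ij}.$$
By (M1), $\mathcal L(p)=\lim\langle p(z)\rangle$ defines a probability measure on $\mathfrak p$. Since $\omega$ is invertible, there are real linear combinations $D_j$ of the $x_i$ with $[D_j,p(z)]\approx\mathrm i(\partial_jp)(z)$ for every polynomial $p$. Cauchy–Schwarz gives $|\mathcal L(\partial_jp)|\le C\mathcal L(p^2)^{1/2}$. By (M2), the measure is absolutely continuous. Hence the law of $|z|^2$ has no atoms, and neither does $\nu$.

**Case $\mu_\infty\ne0$ and $c=0$.** Now $|\mu|/(st)\to0$. By (10), $|y|^2\approx1$ and $\Lambda\approx x\cdot y$, and the $y_j$ commute in the limit. The self-adjoint operator $D=\sum_{i,j}(\omega^{-1})_{ji}x_iy_j$ satisfies
$$[D,\Lambda]\approx\mathrm i|y|^2\approx\mathrm i.$$
Thus $[D,p(\Lambda)]\approx\mathrm ip'(\Lambda)$, and Cauchy–Schwarz gives $|\int p'\,d\nu|\le C\|p\|_{L^2(\nu)}$. By (M2), $\nu$ has no atoms. ∎

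**Proof of Theorem 2.** That HFG implies HFE was proved in Section 2.

*Irreducible $M$.* By Proposition 6, it suffices to prove the following for sequences of operator waves: if $\|\bar\rho\|_{op}+\|\bar\rho'\|_{op}\to0$, then $\|F(o)\|_{op}\to0$.

Fix $\delta>0$, and take $R_0$ from Lemma 8 with $N=1/\delta$. Let $P_i$ project $\mathcal H_i$ onto the part where $\Omega\le R_0$. Write
$$F=P_1F+(1-P_1)FP_2+F^\sharp,\qquad F^\sharp=(1-P_1)F(1-P_2).$$

A unit vector $u\in P_1\mathcal H_1$ generates a $G$-invariant subspace $E$ of dimension at most $N_0$. Here $N_0$ is the sum of the squared dimensions of the finitely many irreducible representations with $\Omega\le R_0$. Hence
$$\|F(o)^*u\|^2\le\operatorname{Tr}(P_E\rho(o))=\operatorname{Tr}(P_E\bar\rho)\le N_0\|\bar\rho\|_{op}.$$
So $\|P_1F(o)\|_{op}\to0$. In the same way, $\|F(o)P_2\|_{op}\to0$.

Suppose that $\|F^\sharp(o)\|_{op}^2>\delta$. The top eigenspace of $F^\sharp(o)F^\sharp(o)^*$ is $K$-invariant and has dimension at most $1/\delta$. Some $\tau$ of dimension at most $1/\delta$ therefore satisfies $\|P_\tau F^\sharp(o)\|_{HS}^2>\delta$.

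Decompose $(1-P_1)\mathcal H_1$ and $(1-P_2)\mathcal H_2$ into irreducible representations. Each nonzero block of $F^\sharp(o)$ is a $K$-fixed Casimir eigenvector in a tensor product to which Lemma 8 applies. Summing over the blocks gives
$$\|P_\tau F^\sharp(o)\|_{HS}^2\le\delta\|F^\sharp(o)\|_{HS}^2\le\delta,$$
a contradiction. Thus $\limsup\|F(o)\|_{op}\le\sqrt\delta$, and $\delta$ was arbitrary.

*Reducible $M$.* Write $M=M_1\times M_2$. Let $T_k$ and $T_k'$ be independent standard Gaussian vectors in the $k$th Laplace eigenspaces of $M_1$ and $M_2$, scaled to have unit pointwise variance. The dimensions of these eigenspaces tend to infinity. Put
$$X_k(x_1,x_2)=T_k(x_1)T_k'(x_2).$$
These are pure waves of order 2, and they are the normalized components of the single polynomial field $\sum_k2^{-k}X_k$. We have $\int X_k^2=\int T_k^2\cdot\int T_k'^2\to1$ in $L^2$, so HFE holds. But $X_k(o)$ is a product of two independent standard Gaussians for every $k$, so HFG fails. ∎
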